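# A short proof of the Bocchi–Porretta theorem on entropy-minimizing transport, with interior regularity for arbitrary marginals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bocchi and Porretta proved that, on a closed Riemannian manifold, the curve minimizing kinetic energy plus entropy between two $L^1$ densities is the unique weak solution of a mean field planning system. They also proved that it is a classical solution when the marginals are positive and Lipschitz. We give a short proof of this theorem. The main step is a maximum principle computation that bounds the velocity and the logarithm of the density at interior times, independently of the marginals. It removes the need to construct weak solutions. It also shows that the optimal curve is classical and strictly positive at interior times for any two probability measures, in every dimension.

## 1. Introduction

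### Setting

Let $(M,g)$ be a smooth, compact, connected Riemannian manifold of dimension $d$ without boundary. Its Ricci curvature is automatically bounded below. Fix $T,\varepsilon>0$ and $V\in W^{2,\infty}(M)$, and put $Q=(0,T)\times M$. We identify absolutely continuous measures with their densities.

A *path* is a pair $(\mu,v)$ with $\mu\in C([0,T];\mathcal P(M))$ and $\iint|v|^2d\mu\,dt<\infty$ that solves $\partial_t\mu-\operatorname{div}(\mu v)=0$ in distributions. Equivalently, for $0\le s<t\le T$ and $\phi\in C^1([s,t]\times M)$,

$$\int\phi(s)\,d\mu(s)-\int\phi(t)\,d\mu(t)=\int_s^t\!\!\int(-\partial_t\phi+v\cdot\nabla\phi)\,d\mu .\tag{1}$$

Given $m_0,m_1\in\mathcal P(M)$, we minimize

$$\mathcal F_\varepsilon(\mu,v)=\int_0^T\!\!\int\tfrac12|v|^2d\mu\,dt+\varepsilon\int_0^T\operatorname{Ent}(\mu(t))\,dt,\qquad \operatorname{Ent}(\mu)=\int\mu(\log\mu+V)\,dx,$$

over paths from $m_0$ to $m_1$. We set $\operatorname{Ent}(\mu)=+\infty$ if $\mu$ has no density. By Jensen's inequality, $\operatorname{Ent}\ge-\log\int e^{-V}$. Write

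$$H[w]=-\partial_tw+\tfrac12|\nabla w|^2,\qquad I(w)=\int w(0)\,dm_0-\int w(T)\,dm_1 .$$

The optimality system is

$$H[u]=\varepsilon(\log m+V),\qquad \partial_tm-\operatorname{div}(m\nabla u)=0,\qquad m(0)=m_0,\quad m(T)=m_1.\tag{2}$$

For $m_0,m_1\in L^1(M)$, a *weak solution* in the sense of [BP] is a pair $(u,m)$ such that:

- $u\in L^2_{\rm loc}((0,T);H^1(M))$, $\ m,\,m\log m\in L^1(Q)$, and $\log m\in L^1_{\rm loc}(Q)$;
- $(m,\nabla u)$ is a path from $m_0$ to $m_1$;
- $H[u]\le\varepsilon(\log m+V)$ in distributions;
- $I(u)=\mathcal F_\varepsilon(m,\nabla u)$, where $u(0)$ and $u(T)$ are the one-sided limits of $u(t)$ as measurable functions.

### Known results

**Theorem A** (Bocchi–Porretta [BP, Theorem 1.1]). *Let $m_0,m_1\in L^1(M)\cap\mathcal P(M)$. Then $\mathcal F_\varepsilon$ has a unique minimizer. It is $(m,\nabla u)$, where $(u,m)$ is the unique weak solution of (2) with $\int u(T)\,dm_1=0$. Moreover:*

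1. *$m>0$ a.e. in $Q$.*
2. *$u,m\in L^\infty_{\rm loc}(Q)$, $u(0)\in L^1(dm_0)$ and $u(T)\in L^1(dm_1)$.*
3. *If $m_0,m_1\in W^{1,\infty}(M)$ are positive and $V\in C^{k,\alpha}(M)$, then $u\in C^{k+1,\alpha}(Q)$ and $m\in C^{k,\alpha}(Q)$.*

As in [BP], $0<\alpha<1$, and Hölder spaces on the open cylinder $Q$ are local spaces.

The approach to regularity goes back to Lions [L], who rewrote (2) as an elliptic equation for $u$ and applied Bernstein's method. Muñoz [Mu] and Porretta [P] developed it for strictly positive data. Interior upper bounds on $m$ were proved in [LS, P, BP]. For marginals that may vanish, interior smoothness and strict positivity were obtained in dimension one [MM, CMP].

The only proof of Theorem A that I know of is the one in [BP]. It uses:

- heat-flow competitors and the Li–Yau inequality;
- a doubly penalized problem with nonlinear oblique boundary conditions;
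- separate global and local Bernstein arguments;
- displacement convexity and Fisher information bounds, for compactness;
- a stability lemma for weak subsolutions, built on the trace theory of [OPS].

For uniqueness of weak solutions it refers to the argument of [CP].

### What is new

We prove the following stronger statement, replacing these ingredients by one averaging argument, one Bernstein computation, and convexity.

**Theorem B.** *Let $m_0,m_1\in\mathcal P(M)$ be arbitrary. There is a pair $(u,m)$, with $(m,\nabla u)$ a path from $m_0$ to $m_1$, that has the following properties.*

**(a)** *For every $\beta<1$, $u\in C^{2,\beta}(Q)$ and $m\in C^{1,\beta}(Q)$. We have $m>0$ everywhere in $Q$, and the equations in (2) hold classically. On compact subsets of $Q$, $|\nabla u|+|\log m|$ is bounded independently of $m_0,m_1$. If $V\in C^{k,\alpha}$, then $u\in C^{k+1,\alpha}(Q)$ and $m\in C^{k,\alpha}(Q)$.*

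**(b)** *The limits $u(0,x)$ and $u(T,x)$ exist in $[-\infty,\infty]$ for every $x$. They belong to $L^1(dm_0)$ and $L^1(dm_1)$ respectively, and $I(u)=\mathcal F_\varepsilon(m,\nabla u)$.*

**(c)** *Every path $(\mu,v)$ with $u(0)\in L^1(d\mu(0))$ and $u(T)\in L^1(d\mu(T))$ satisfies*

$$\mathcal F_\varepsilon(\mu,v)=\int u(0)\,d\mu(0)-\int u(T)\,d\mu(T)+\int_0^T\!\!\int\Big(\tfrac12|v-\nabla u|^2+\varepsilon\log\frac\mu m\Big)d\mu\,dt.\tag{3}$$

*In particular, $(m,\nabla u)$ is the unique minimizer from $m_0$ to $m_1$.*

**(d)** *If $m_0,m_1\in L^1(M)$, the weak solutions of (2) are exactly the pairs $(u+c,m)$ with $c\in\mathbb R$.*

Theorem A follows by choosing $c$, and the hypothesis on the marginals in its third item turns out to be unnecessary. To my knowledge, (a) is new for $d\ge2$ even for $L^1$ marginals.

Sections 2–5 prove Theorem B. Section 6 is a complement that deduces the convergence theorem of [BP] as $\varepsilon\to0$. A further result of [BP], regularity up to $t=0,T$ for positive Lipschitz marginals, is not part of Theorem A and is not reproved here.

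### Tools

Besides Bochner's formula, the proof of Theorem B uses three textbook facts. The local estimates are applied in charts.

**(T1) De Giorgi–Nash** [GT, Theorems 8.24 and 8.29]. Let $\zeta$ be a bounded solution of $\partial_i(a^{ij}\partial_j\zeta+b^i)=0$, with $a,b$ bounded and $a$ uniformly elliptic. Then $\zeta$ satisfies an interior $C^\gamma$ estimate for some $\gamma>0$. The estimate holds up to a flat piece of boundary on which the values of $\zeta$ satisfy a Lipschitz bound.

**(T2) Schauder** [GT, Chapter 6]. Let $P=a^{ij}\partial_{ij}+b^i\partial_i$ be uniformly elliptic with $C^{j,\alpha}$ coefficients. Classical solutions of $P\zeta=0$ are locally $C^{j+2,\alpha}$, with estimates in terms of $\sup|\zeta|$. This holds up to a flat piece of boundary with $C^{j+2,\alpha}$ Dirichlet data. On $\overline Q$, such an operator is an isomorphism from $\{\zeta\in C^{2,\alpha}:\zeta|_{\partial Q}=0\}$ onto $C^{0,\alpha}$.

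**(T3)** Every path satisfies
$$W_2^2(\mu(s),\mu(t))\le C_M(t-s)\int_s^t\!\!\int|v|^2d\mu,$$
where $W_2$ is the Wasserstein distance. This follows from [AGS, Theorem 8.3.1] after embedding $M$ in a Euclidean space.

The substitution $u(t)=\sqrt\varepsilon\,\hat u(\sqrt\varepsilon\,t)$, $m(t)=\hat m(\sqrt\varepsilon\,t)$ replaces $(\varepsilon,T)$ by $(1,\sqrt\varepsilon\,T)$. **In Sections 2–5 we therefore take $\varepsilon=1$.**

## 2. Subsolutions and their traces

The first lemma comes from averaging over a family of curves, a device used by Cardaliaguet [C].

**Lemma 1.** *Let $w\in L^2_{\rm loc}((0,T);H^1(M))$ satisfy $H[w]\le h$ in distributions, where $\|h(t)\|_{L^{2d}(M)}\le A$ for a.e. $t$. Then $w$ has a Borel representative, locally bounded in $Q$, whose limits $w(0,x)\in[-\infty,\infty)$ and $w(T,x)\in(-\infty,\infty]$ exist for every $x$, and*

$$w(s,x)\le w(t,y)+C\Big(\frac{\operatorname{dist}(x,y)^2}{t-s}+\sqrt{t-s}\Big)\tag{4}$$

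*for all $x,y\in M$ and $0\le s<t\le T$. Here $C=C(M,T,A)$. If $w$ is continuous, the representative is $w$ itself.*

*Proof.* Fix finitely many bi-Lipschitz smooth charts onto the ball $B_3\subset\mathbb R^d$ whose unit balls cover $M$. In each chart, $-\partial_tw+c|\partial_xw|^2\le h$ for some $c>0$.

Suppose first that $w$ and $h$ are smooth. For $x,y,\xi\in B_1$ put

$$\gamma_\xi(\tau)=x+\frac{\tau-s}{t-s}(y-x)+r(\tau)\xi,\qquad r(\tau)=\frac{\min(\tau-s,\,t-\tau)}T .$$

Young's inequality gives

$$-\frac d{d\tau}w(\tau,\gamma_\xi)\le\frac{|\dot\gamma_\xi|^2}{4c}+h(\tau,\gamma_\xi).$$

By Hölder's inequality, the average of $h(\tau,\gamma_\xi(\tau))$ over $\xi\in B_1$ is at most $Cr(\tau)^{-1/2}$. Averaging in $\xi$ and integrating in $\tau$ gives (4).

Mollification in $(t,x)$ preserves the differential inequality in the chart, by Jensen's inequality, and it preserves the bound on $h$. So for general $w$, (4) holds for any two Lebesgue points lying over the same unit ball.

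If $x$ and $y$ lie in no common unit ball, then $\operatorname{dist}(x,y)\ge r_0(M)>0$. Join them by a chain of at most $N(M)$ overlapping unit balls. Choose Lebesgue points over the overlaps, with time gaps at least $(t-s)/2N$, and add the inequalities. This proves (4) for all pairs of Lebesgue points.

At every other point of $Q$, define $w$ as its upper limit along Lebesgue points. Then (4) holds throughout $Q$, and $w$ is locally bounded. Taking $y=x$ gives $\limsup_{s\downarrow0}w(s,x)\le w(t,x)+C\sqrt t$. Letting $t\downarrow0$ shows that $w(0,x)$ exists. The same argument applies at $T$, and (4) extends to the endpoints. ∎

Lemma 1 applies whenever $H[w]\le\log m+V$ and $m(t)$ is a probability density for a.e. $t$. Indeed, take $h=(\log m+V)_+$ and use $(\log m)_+^{2d}\le(2d)!\,m$. The constant then depends only on $M$, $T$ and $\|V\|_\infty$.

We always use the representative of Lemma 1. Its endpoint values agree a.e. with the traces in the definition of weak solution, since two representatives agree a.e. on almost every time slice.

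**Lemma 2.** *For $w$ as in Lemma 1 and any path $(\mu,v)$,*

$$\lim_{s\downarrow0}\int w(s)\,d\mu(s)=\int w(0)\,d\mu(0)<+\infty,\qquad \lim_{t\uparrow T}\int w(t)\,d\mu(t)=\int w(T)\,d\mu(T)>-\infty .$$

*Proof.* Integrate (4) against an optimal coupling of $\mu(0)$ and $\mu(s)$, once for the times $(0,s)$ and once for $(s,2s)$. This gives

$$\int w(0)\,d\mu(0)-\delta(s)\le\int w(s)\,d\mu(s)\le\int w(2s)\,d\mu(0)+\delta(s),$$

where $\delta(s)=CW_2^2(\mu(0),\mu(s))/s+C\sqrt s$. By (T3), $\delta(s)\to0$. By (4), $w$ is bounded above near $t=0$, so Fatou's lemma gives $\limsup_{s\downarrow0}\int w(2s)\,d\mu(0)\le\int w(0)\,d\mu(0)$. The other endpoint is symmetric. ∎

## 3. The gradient estimate

In this section $V$ is smooth, but constants depend on $V$ only through a bound on $\|V\|_{W^{2,\infty}}$. For a smooth function $u$ put

$$f=H[u],\qquad m=e^{f-V},\qquad D=\partial_t-\nabla u\cdot\nabla,\qquad L=\Delta-\nabla V\cdot\nabla .$$

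Then $\partial_tm-\operatorname{div}(m\nabla u)=m(Df-Lu)$. So the two differential equations in (2) reduce to Lions' equation

$$\mathcal N[u]:=Lu-Df=u_{tt}-2\nabla u\cdot\nabla u_t+\nabla^2u(\nabla u,\nabla u)+Lu=0.\tag{5}$$

The linearization of $\mathcal N$ at $u$ is the elliptic operator

$$\mathcal L\zeta=D(D\zeta)+L\zeta+\nabla f\cdot\nabla\zeta .$$

Every smooth solution of (5) satisfies, for a constant $K=K(M,\|V\|_{W^{2,\infty}})\ge0$,

$$\mathcal Lf\ge\frac{(Lu)^2}{2d}-K|\nabla u|^2,\qquad \mathcal L|\nabla u|^2=2\mathcal Lf,\qquad \mathcal Lu=-D|\nabla u|^2 .\tag{6}$$

For the first relation, $Df=Lu$ and Bochner's formula give

$$\begin{aligned}\mathcal Lf&=\tfrac12L|\nabla u|^2-\nabla u\cdot\nabla Lu+|\nabla f|^2\\&=|\nabla^2u|^2+(\operatorname{Ric}+\nabla^2V)(\nabla u,\nabla u)+|\nabla f|^2,\end{aligned}$$

and $(Lu)^2\le2d|\nabla^2u|^2+2|\nabla V|^2|\nabla u|^2$. For the second, $|\nabla u|^2=2(f+u_t)$, and $\mathcal Lu_t=0$ by differentiating (5) in $t$. The third follows from $Df=Lu$ and the identities

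$$Du=-f-\tfrac12|\nabla u|^2,\qquad \nabla f\cdot\nabla u=-\tfrac12D|\nabla u|^2 .\tag{7}$$

Two observations drive the next lemma. First, $\mathcal Lu$ is a first derivative of the quantity we want to bound, so it can be computed at a maximum point. Second, the largest error term produced by a time cutoff has a favourable sign once a suitable affine function of time is subtracted from $u$.

**Lemma 3.** *Let $u$ be a smooth solution of (5) on $(a,b)\times M$. Let $w=u-\ell(t)$ with $\ell$ affine, and suppose $|w|\le R$ and $|\ell'|\le R$. There is $\Lambda=\Lambda(R,K,d)$ with the following property. If $\lambda\in C^2(a,b)$ satisfies*

$$\lambda\ge\Lambda,\qquad(\lambda')^2\le\lambda^3,\qquad|\lambda''|\le\lambda^2,\qquad\lambda'w\le0,\tag{8}$$

*then for $\sigma=\pm1$ the function*

$$W_\sigma=|\nabla u|^2+\sigma f+\tfrac12\lambda^2w^2-\lambda^5$$

*is negative at each of its local maxima.*

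*Proof.* Put $B(t,w)=\lambda^5-\frac12\lambda^2w^2$, $q=Dw$ and $E=q^2+|\nabla u|^2$. Subscripts on $B$ denote its partial derivatives as a function of two variables. Below, $C$ depends only on $R,K,d$.

At a local maximum, $DW_\sigma=0$. Since $Df=Lu$, the last identity in (6) gives

$$-\mathcal Lw=D|\nabla u|^2=B_t+B_wq-\sigma Lu .$$

By the chain rule,

$$\mathcal L\big(B(t,w)\big)=B_{tt}+2B_{tw}q-\lambda^2E+B_w\mathcal Lw .$$

Also $\mathcal L(|\nabla u|^2+\sigma f)=(2+\sigma)\mathcal Lf$. Hence, at the maximum,

$$0\ge\mathcal LW_\sigma\ge\frac{(Lu)^2}{2d}+(\lambda^2-3K)E-B_{tt}-2B_{tw}q+B_w(B_t+B_wq-\sigma Lu).$$

Since $\frac1{2d}(Lu)^2-\sigma B_wLu\ge-\frac d2B_w^2$, we obtain

$$(\lambda^2-3K)E+B_tB_w\le B_{tt}+\tfrac d2B_w^2+\big(2|B_{tw}|+B_w^2\big)\sqrt E.\tag{9}$$

Take $\Lambda\ge1$ with $\Lambda^2\ge6K$ and $5\Lambda^3\ge R^2$. By (8),

$$B_tB_w=-\lambda^3(\lambda'w)(5\lambda^3-w^2)\ge0,\qquad |B_{tt}|\le C\lambda^6,\qquad |B_{tw}|+B_w^2\le C\lambda^4 .$$

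So (9) gives $\frac12\lambda^2E\le C\lambda^6+C\lambda^4\sqrt E$, and therefore $E\le C\lambda^4$. By (7), $f=-q-\ell'-\frac12|\nabla u|^2$, so $|f|\le C\lambda^4$ as well. Thus $W_\sigma\le C\lambda^4-\lambda^5$, which is negative if $\Lambda>C$. ∎

**Proposition 4.** *Let $u$ be a smooth solution of (5) on $[a,b]\times M$ with $|u|\le S$, and let $a<a'<b'<b$. Then*

$$|\nabla u|^2+|f|\le C(S,K,d,a,a',b',b)\quad\text{on }[a',b']\times M .$$

*Proof.* Let $\ell$ be affine with $\ell(a')=-S$ and $\ell(b')=S$. Then $w=u-\ell$ is nonnegative for $t\le a'$ and nonpositive for $t\ge b'$.

Choose $\eta\in C^\infty[a,b]$, positive on $(a,b)$, that increases from $0$ to $1$ on $[a,a']$, equals $1$ on $[a',b']$, and decreases to $0$ on $[b',b]$. Then $\lambda=\Lambda_1\eta^{-2}$ satisfies (8) if $\Lambda_1$ is large in terms of $\Lambda$ and $\|\eta\|_{C^2}$.

The functions $W_{\pm1}$ tend uniformly to $-\infty$ as $t\to a,b$. They therefore attain their maxima, and are negative everywhere by Lemma 3. On $[a',b']\times M$ this gives $|\nabla u|^2+|f|\le\Lambda_1^5$. ∎

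Linear theory now gives higher estimates.

**Lemma 5.** *Let $u$ be a smooth solution of (5) on $[a,b]\times M$, and let $\beta<1$. A bound on $|u|+|\nabla u|+|f|$ gives a $C^{2,\beta}$ bound on compact subsets of $(a,b)\times M$. Together with $C^3$ bounds on $u(a)$ and $u(b)$, it gives a $C^{2,\beta}$ bound on $[a,b]\times M$.*

*Proof.* The full gradient $\partial u=(u_t,\partial_xu)$ is bounded. In a chart, with $\partial_0=\partial_t$, the continuity equation reads $\sum_{i=0}^d\partial_i[G_{p_i}(x,\partial u)]=0$, where

$$G(x,p)=\sqrt{\det g}\,\exp\Big(-p_0+\tfrac12\sum_{i,j\ge1}g^{ij}p_ip_j-V\Big).$$

The Hessian $G_{pp}$ is uniformly positive definite for bounded $p$. Each spatial derivative $\zeta=\partial_ku$ solves $\partial_i(G_{p_ip_j}\partial_j\zeta+G_{p_ix_k})=0$, so (T1) bounds $\nabla u$ in some $C^\gamma$.

Now read (5) as a linear equation for $u$. Its coefficients involve only the metric, $\nabla V$ and $\nabla u$, so (T2) gives a $C^{2,\gamma}$ bound. The coefficients are then Lipschitz, and (T2) gives the $C^{2,\beta}$ bound. ∎

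## 4. A supply of smooth solutions

In this section $V$ is still smooth. Since Proposition 4 does not involve the marginals, we only need smooth solutions whose marginals are close to $m_0,m_1$. We obtain them from the Dirichlet problem.

**Lemma 6.** *For every $\phi\in C^\infty(\overline Q)$, equation (5) has a solution $u_\phi\in C^\infty(\overline Q)$ equal to $\phi$ on $\partial Q$.*

*Proof.* Let $\Theta$ be the set of $\theta\in[0,1]$ for which (5) has a solution in $C^{2,1/2}(\overline Q)$ with boundary values $\theta\phi$. Such solutions are smooth by (T2). The zero function shows that $0\in\Theta$. Since $\mathcal L$ has no zeroth-order term, $\Theta$ is open by (T2) and the implicit function theorem.

It remains to show that $\Theta$ is closed. Fix $A$ with $2A>\sup_{\theta\in[0,1]}\|\mathcal N[\theta\phi]\|_\infty$. Let $u$ be a solution with boundary values $\theta\phi$, and put $\psi=\theta\phi+At(T-t)$. At an interior maximum of $u-\psi$, the gradients would agree and ellipticity would give

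$$0=\mathcal N[u]\le\mathcal N[\psi]=\mathcal N[\theta\phi]-2A<0 .$$

So $u\le\psi$. With the symmetric lower bound, $|u-\theta\phi|\le At(T-t)$.

This bounds $u$ on $\overline Q$, and $u_t$ and $\nabla u$ on $\partial Q$, uniformly in $\theta$. Apply Lemma 3 with $\ell=0$ and a constant $\lambda\ge\Lambda$ so large that $W_{\pm1}<0$ on $\partial Q$. It gives $|\nabla u|^2+|f|\le\lambda^5$ on $\overline Q$. By Lemma 5 the solutions are bounded in $C^{2,3/4}(\overline Q)$, so $\Theta$ is closed. Hence $1\in\Theta$. ∎

Fix smooth functions $\zeta_1=t,\zeta_2,\zeta_3,\dots$ that are dense in $C(\overline Q)$. The next proof applies a finite-dimensional form of Ekeland's variational principle to the usual dual functional (see, for example, [C]).

**Lemma 7.** *For each $n\ge1$ there is a solution $u\in C^\infty(\overline Q)$ of (5) whose density $m=e^{H[u]-V}$ satisfies*

$$\Big|\int\zeta_j(0)\,m(0)\,dx-\int\zeta_j(T)\,m(T)\,dx-I(\zeta_j)\Big|\le\frac{\|\zeta_j\|_\infty}n\qquad(1\le j\le n).\tag{10}$$

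*Proof.* The functional $J(w)=\iint_Qe^{H[w]-V}-I(w)$ is convex on $C^\infty(\overline Q)$. At a solution $u$ of (5), the continuity equation gives

$$J'(u)\zeta=\int\zeta(0)\,m(0)\,dx-\int\zeta(T)\,m(T)\,dx-I(\zeta).$$

This vanishes when $\zeta=0$ on $\partial Q$. So $u_\phi$ minimizes $J$ among functions with the boundary values of $\phi$, and consequently $\Phi(\phi):=J(u_\phi)$ is convex.

The function $\Phi$ is also bounded below. Indeed, the mass $Z=\int m(t)\,dx$ of a solution is constant in time, and $u+t\log Z$ is a solution of mass one. Lemma 1 gives $I(u+t\log Z)\le C$. Hence

$$J(u)=TZ-I(u)\ge T(Z-\log Z)-C\ge-C .$$

On the finite-dimensional space $\operatorname{span}(\zeta_1,\dots,\zeta_n)$, the function $\Phi(\phi)+\|\phi\|_\infty/n$ is thus continuous and coercive. Let $\phi$ be a minimum point and put $u=u_\phi$. For $s\in\mathbb R$ and $j\le n$,

$$J(u+s\zeta_j)\ge\Phi(\phi+s\zeta_j)\ge J(u)-|s|\,\|\zeta_j\|_\infty/n .$$

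Dividing by $|s|$ and letting $s\to0^\pm$ gives (10). ∎

## 5. Proof of Theorem B

**Part (a).** Choose smooth $V_n\to V$ in $C^1$, bounded in $W^{2,\infty}$. Let $(u_n,m^n)$ be given by Lemma 7 for the potential $V_n$ and the index $n$.

By (10) with $\zeta_1=t$, the masses $Z_n$ tend to $1$. By (10) and density, $m^n(0)\to m_0$ and $m^n(T)\to m_1$ weakly. Adding $t\log Z_n$ and a constant to $u_n$, we may assume that each $m^n(t)$ has mass one and that $\int u_n(T)\,m^n(T)\,dx=0$. Testing (1) with $u_n$ gives

$$\int u_n(0)\,m^n(0)\,dx=\iint_Q\big(\tfrac12|\nabla u_n|^2+\log m^n+V_n\big)m^n\ge\tfrac12\iint_Q|\nabla u_n|^2m^n-C.\tag{11}$$

So $u_n(T)\le0$ at some point, and $u_n(0)\ge-C$ at some point. By (4),

$$-\frac Ct\le u_n(t,x)\le\frac C{T-t}.$$

In particular $u_n(0)\le C$, and (11) gives $\iint_Q|\nabla u_n|^2m^n\le C$. These constants do not depend on $n$, $m_0$ or $m_1$.

By Proposition 4 and Lemma 5, $u_n$ is bounded in $C^{2,\beta}$ on compact subsets of $Q$, for every $\beta<1$, again independently of the marginals. A subsequence converges in $C^2_{\rm loc}(Q)$ to a solution $u\in C^{2,\beta}(Q)$ of (5). Then $m=e^{H[u]-V}$ is positive and has mass one, and $(u,m)$ solves the equations in (2) classically.

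By Fatou's lemma, $\iint_Q|\nabla u|^2m<\infty$. By (T3), $W_2(m^n(0),m^n(t))\le C\sqrt t$, so $W_2(m_0,m(t))\le C\sqrt t$. The same holds at $T$. Thus $(m,\nabla u)$ is a path from $m_0$ to $m_1$.

Finally, let $V\in C^{k,\alpha}$. The case $k\le1$ is already covered. If $u\in C^{j+1,\alpha}(Q)$ with $1\le j\le k-1$, the coefficients of (5) are $C^{j,\alpha}$, so $u\in C^{j+2,\alpha}(Q)$ by (T2). By induction $u\in C^{k+1,\alpha}(Q)$, and hence $m\in C^{k,\alpha}(Q)$.

**Parts (b) and (c).** The limits $u(0,x)$ and $u(T,x)$ exist by Lemma 1. Let $(\mu,v)$ be a path, and write $\mathcal F_{[s,t]}$ for its cost on $[s,t]\subset(0,T)$. Test (1) with $u$ and use

$$-u_t+v\cdot\nabla u=\log m+V+\tfrac12|v|^2-\tfrac12|v-\nabla u|^2 .$$

Since $\log m$ is bounded on $[s,t]\times M$, this gives

$$\mathcal F_{[s,t]}(\mu,v)=\int u(s)\,d\mu(s)-\int u(t)\,d\mu(t)+\int_s^t\!\!\int\Big(\tfrac12|v-\nabla u|^2+\log\frac\mu m\Big)d\mu.\tag{12}$$

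Here $\int\log(\mu/m)\,d\mu\in[0,\infty]$ is the relative entropy. It vanishes only if $\mu=m$, and it is $+\infty$ if $\mu$ has no density.

First take $(\mu,v)=(m,\nabla u)$ and let $s\downarrow0$, $t\uparrow T$. By Lemma 2, $\mathcal F_1(m,\nabla u)=I(u)$. The left side is greater than $-\infty$. Each of $\int u(0)\,dm_0$ and $-\int u(T)\,dm_1$ is less than $+\infty$. So all three are finite, which proves (b).

For a path as in (c), Lemma 2 and monotone convergence turn (12) into (3). If the path goes from $m_0$ to $m_1$, then (3) and (b) give $\mathcal F_1(\mu,v)\ge\mathcal F_1(m,\nabla u)$. Equality forces $\mu=m$ and $v=\nabla u$ a.e. This proves (c).

**Part (d).** By (a) and (b), each pair $(u+c,m)$ is a weak solution. Conversely, let $(\tilde u,\tilde m)$ be a weak solution. Since $m\in C^1(Q)$, we may test the inequality for $\tilde u$ with $\chi(t)m$, where $0\le\chi\in C_c^\infty(0,T)$. Using the equation for $m$, we obtain, in distributions on $(0,T)$,

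$$\begin{aligned}-\frac d{dt}\int\tilde u\,m\,dx&\le\int\big(\nabla u\cdot\nabla\tilde u-\tfrac12|\nabla\tilde u|^2+\log\tilde m+V\big)m\,dx\\&\le\int\big(\tfrac12|\nabla u|^2+\log m+V\big)m\,dx .\end{aligned}$$

The second step uses Young's inequality and the nonnegativity of relative entropy. Integrate between almost any two times, let them tend to $0$ and $T$, and apply Lemma 2 to $\tilde u$. This gives

$$\mathcal F_1(\tilde m,\nabla\tilde u)=I(\tilde u)\le\mathcal F_1(m,\nabla u).$$

By (c), $\tilde m=m$ and $\nabla\tilde u=\nabla u$ a.e., and $I(\tilde u)=I(u)$.

Since $M$ is connected, $\tilde u=u+c(t)$ a.e. The inequality $H[\tilde u]\le\log m+V=H[u]$ says that $c$ is nondecreasing. The equality $I(\tilde u)=I(u)$ says that $c(0+)=c(T-)$. So $c$ is constant.

This proves Theorem B, and with it Theorem A. ∎

## 6. Complement: the limit $\varepsilon\to0$

Theorem B also yields the second theorem stated in the introduction of [BP]. For this we use two classical facts of optimal transport [Mc, CMS, V]:

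- Between absolutely continuous measures $\mu_0,\mu_1$, the kinetic energy $\mathcal F_0$ has a unique minimizing path, the Wasserstein geodesic. Its cost is $W_2^2(\mu_0,\mu_1)/2T$.
- Along this geodesic, $\operatorname{Ent}\le\max_i\operatorname{Ent}(\mu_i)+C(M,V)$.

**Corollary** ([BP, Theorem 1.2]). *Let $m_0,m_1\in L^1(M)\cap\mathcal P(M)$. Let $(u_\varepsilon,m_\varepsilon)$ solve (2), and let $(\bar m,\bar v)$ be the geodesic from $m_0$ to $m_1$. As $\varepsilon\to0$, $m_\varepsilon\to\bar m$ in $C([0,T];\mathcal P(M))$, and $(m_\varepsilon,m_\varepsilon\nabla u_\varepsilon)\to(\bar m,\bar m\bar v)$ weakly in $L^1(Q)$. Moreover,*

$$\min\mathcal F_\varepsilon=\min\mathcal F_0+O(\varepsilon|\log\varepsilon|),$$

*and the error is $O(\varepsilon)$ if both marginals have finite entropy.*

*Proof.* **The values.** Clearly $\min\mathcal F_\varepsilon\ge\min\mathcal F_0-C\varepsilon$. For finite entropies, using the geodesic as a competitor gives the matching upper bound.

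In general, put $\delta=\varepsilon^2$. Obtain $m_i^\delta$ from $m_i$ by spreading each point uniformly over its ball of radius $\delta$. Then $m_i^\delta\le C\delta^{-d}$ and $W_2(m_i,m_i^\delta)\le\delta$. Lemma 1 applies to $u_\varepsilon$ uniformly for $\varepsilon\le1$. So, for small $\varepsilon$,

$$\begin{aligned}\min\mathcal F_\varepsilon=I(u_\varepsilon)&\le\int u_\varepsilon(\delta)\,dm_0^\delta-\int u_\varepsilon(T-\delta)\,dm_1^\delta+C\varepsilon\\&\le\frac{(W_2(m_0,m_1)+2\delta)^2}{2(T-2\delta)}+C\varepsilon|\log\varepsilon| .\end{aligned}$$

The last step is the rescaled form of (12), applied to the geodesic from $m_0^\delta$ to $m_1^\delta$ on $[\delta,T-\delta]$. This proves the rate.

**Uniform integrability.** Let $X_t$ solve $\dot X=-\nabla u_\varepsilon(t,X)$, with $X_{T/2}$ of law $m_\varepsilon(T/2)$. Then $X_t$ has law $m_\varepsilon(t)$. Since the expected kinetic energy is finite, $X$ extends almost surely to a continuous curve on $[0,T]$.

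Take $k$ so large that $p_k:=\sum_i\int_{\{m_i>k\}}m_i\le\frac12$. Let $\mu(t)$ be the law of $X_t$ conditioned on the event $\{m_0(X_0)\le k,\ m_1(X_T)\le k\}$. Then $(\mu,\nabla u_\varepsilon)$ is a path, and

$$\mu\le2m_\varepsilon,\qquad \mu(0),\mu(T)\le2k,\qquad\|\mu(t)-m_\varepsilon(t)\|_{L^1}\le2p_k .$$

Let $(\mu^*,v^*)$ be the geodesic from $\mu(0)$ to $\mu(T)$. Applying (3) to both paths gives

$$\mathcal F_\varepsilon(\mu,\nabla u_\varepsilon)\le\mathcal F_\varepsilon(\mu^*,v^*)+\varepsilon T\log2 .$$

The geodesic has the smaller kinetic energy, so $\int_0^T\operatorname{Ent}(\mu)\,dt\le C_k$, independently of $\varepsilon$. Since $p_k\to0$, the family $m_\varepsilon$ is uniformly integrable on $Q$. The kinetic energies are bounded, so $m_\varepsilon\nabla u_\varepsilon$ is uniformly integrable too, by Cauchy–Schwarz.

**Convergence.** By (T3), Arzelà–Ascoli and Dunford–Pettis, $(m_\varepsilon,m_\varepsilon\nabla u_\varepsilon)$ is relatively compact in the stated topologies. The kinetic energy is convex and lower semicontinuous as a function of density and momentum. So every limit point defines a path from $m_0$ to $m_1$ that minimizes $\mathcal F_0$, and this path is the geodesic. ∎
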